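# The apex of the Unitarity Triangle: is the angle α a right angle?

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the apex of the unitarity triangle in closed form from $\Delta m_d/\Delta m_s$, $|V_{us}/V_{ud}|$ and $\sin2\beta$. The results are $\bar\rho=0.173\pm0.005$, $\bar\eta=0.346\pm0.007$, $\gamma=(63.4\pm0.7)^\circ$ and $\alpha=(93.9\pm0.9)^\circ$. A right triangle, which recent global fits allow, is disfavoured by 4.5 standard deviations. I also prove a non-asymptotic bound which makes a single interval valid both for every value of the theoretical parameters in their ranges and for every prior on them. In both senses, $\alpha>90^\circ$ holds at the 99.8% level.

## 1. Preludio

In 2000 the angle $\gamma$ was known to $\pm6.2^\circ$, and independence of the statistical method was checked by superimposing two contours [1]. Today the global fits reach about $1.3^\circ$ on $\alpha$ and $\gamma$ [2–4]. They remain compatible with $\alpha=90^\circ$, a value on which several models of flavour are built [4,5]. What makes it possible to test this value now?

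**(a)** The ratio $f_{B_s}/f_{B_d}$ is known to a few per mille.

**(b)** The ratio of bag parameters has been computed to better than 1% by two unrelated methods.

**(c)** Leptonic kaon and pion decays give $|V_{us}/V_{ud}|$ to 0.2%.

**(d)** LHCb and Belle II have brought the error on $\sin2\beta$ down to 0.01.

The construction of the apex from $\Delta m_d/\Delta m_s$ and $\sin2\beta$ is the "universal unitarity triangle" of Ref. [6]. The closest earlier analysis is that of King, Kirk, Lenz and Rauh [7], who recognised the power of (a) and (b). They found $\gamma\le66.9^\circ$ at $5\sigma$. They also obtained $\gamma=(63.4\pm0.9)^\circ$ as the envelope of two fits, using exclusive and inclusive $|V_{ub}|$, with individual errors of $0.6^\circ$–$0.8^\circ$. Together with a measured $\beta$ this already points to an obtuse triangle, but they quoted no value for $\alpha$ or the apex, and they treated all errors as Gaussian.

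In this note I remove $|V_{ub}|$, determine the whole triangle and prove that the conclusion $\alpha>90^\circ$ holds for any distribution of the theoretical errors within their ranges. The Standard Model is assumed throughout. Every result follows from the formulae below, without a numerical fit.

## 2. The cast (Allegro moderato)

The inputs are collected in Table 1. Averages use inverse-variance weights, and an asymmetric error is replaced by its larger side. For each hadronic ratio I keep one result per family of lattice gauge ensembles.

**$\Delta m_d/\Delta m_s$** – I use the standard relation

$$\left|\frac{V_{td}}{V_{ts}}\right|=\xi\sqrt{\frac{\Delta m_d\,m_{B_s}}{\Delta m_s\,m_{B_d}}},\qquad \xi=\frac{f_{B_s}}{f_{B_d}}\sqrt{\frac{B_{B_s}}{B_{B_d}}}. \tag{1}$$

With $\Delta m_d=0.5069(19)\,{\rm ps}^{-1}$, $\Delta m_s=17.765(6)\,{\rm ps}^{-1}$ and $m_{B_s}/m_{B_d}=1.01652$ [8], the factor multiplying $\xi$ is $0.17031(32)$.

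**$f_{B_s}/f_{B_d}$** – Mixing involves the neutral meson, and isospin breaking is as large as the present error. Ref. [9] finds $f_{B_s}/f_{B^0}=1.2109$ and $f_{B_s}/f_{B^+}=1.2180$. I therefore subtract half the difference, 0.0036, from the isospin-symmetric results [10–13]. The average has $\chi^2=4.3$ for 4 degrees of freedom.

**$B_{B_s}/B_{B_d}$** – The average is dominated by a sum rule [14] and by a lattice calculation at the physical pion mass, available as a preprint [10]. It has $\chi^2=2.4$ for 4 degrees of freedom. The two averages give $\xi=1.2052(52)$.

**$t\equiv|V_{us}/V_{ud}|$** – The value from $K_{\mu2}/\pi_{\mu2}$ is $0.23108(23)(42)(16)$ [18]. The errors come from experiment, $f_K/f_\pi$ and isospin breaking.

**$S\equiv\sin2\beta$** – I average four measurements [19]: $0.687(28)(12)$ (BaBar), $0.667(23)(12)$ (Belle), $0.724(14)$ (LHCb) and $0.735(23)(11)$ (Belle II). The result is $0.7123(104)$, with $\chi^2=5.2$ for 3 degrees of freedom. The CMS measurement released this month [20] is not included.

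The penguin phase in $B^0\to J/\psi K_S$ is estimated to be at most $0.68^\circ$ [21], for which I assign a flat error of $\pm0.0086$ to $S$. I choose the solution with $\cos2\beta>0$ [22] and $\bar\eta>0$.

| Quantity | Value | Total error | Weight | Gaussian part | Flat half-width |
|---|---|---|---|---|---|
| $f_{B_s}/f_{B_d}$ [9] | 1.2109 | 0.0041 | 0.843 | 0.0029 | 0.0029 |
| [10] | 1.1913 | 0.0185 | 0.041 | – | 0.0185 |
| [11] | 1.2034 | 0.017 | 0.049 | – | 0.017 |
| [12] | 1.1844 | 0.018 | 0.044 | – | 0.018 |
| [13] | 1.1804 | 0.025 | 0.023 | – | 0.025 |
| **average** | **1.2079** | 0.0038 | | 0.0024 | 0.0054 |
| $B_{B_s}/B_{B_d}$ [14] | 0.987 | 0.009 | 0.431 | – | 0.009 |
| [10] | 0.9984 | 0.0092 | 0.412 | 0.0045 | 0.0080 |
| [15] | 1.007 | 0.021 | 0.079 | – | 0.021 |
| [16] | 1.008 | 0.025 | 0.056 | – | 0.025 |
| [17] | 1.033 | 0.040 | 0.022 | – | 0.040 |
| **average** | **0.9955** | 0.0059 | | 0.0019 | 0.0111 |
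| Factor in Eq. (1) | 0.17031 | 0.00032 | | 0.00032 | – |
| $t$ | 0.23108 | 0.00051 | | 0.00023 | 0.00058 |
| $S$ | 0.7123 | 0.0115 | | 0.0104 | 0.0086 |

*Table 1. Inputs. Section 3 uses the total errors, taken as independent. Section 4(b) uses the last two columns, in which flat errors are added linearly. Among the hadronic errors, only two statistical errors from independent ensembles are kept Gaussian there.*

## 3. The results (Andante con moto)

**The apex in closed form.** Let $z=\bar\rho+i\bar\eta=-V_{ud}V_{ub}^*/(V_{cd}V_{cb}^*)$. In the standard parametrization $t=\tan\theta_{12}$. Define $\zeta$ by $s_{13}e^{i\delta}=t\,\zeta\tan\theta_{23}$. Then

$$V_{td}=s_{12}s_{23}(1-\zeta),\qquad V_{ts}=-c_{12}s_{23}(1+t^2\zeta),\qquad z=\frac{\zeta}{c_{23}^2+s_{23}^2\zeta}.$$

Substituting $\zeta=c_{23}^2z/(1-s_{23}^2z)$ gives, with no expansion in the Cabibbo angle,

$$r\equiv\frac1t\left|\frac{V_{td}}{V_{ts}}\right|=\left|\frac{1-z}{1+\kappa z}\right|,\qquad \kappa=t^2c_{23}^2-s_{23}^2=0.0515. \tag{2}$$

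Writing $1-z=R_te^{-i\beta}$ turns this into $r^{-1}=|(1+\kappa)/R_t-\kappa e^{-i\beta}|$. Hence

$$R_t=\frac{1+\kappa}{\kappa\cos\beta+\sqrt{r^{-2}-\kappa^2\sin^2\beta}},\qquad \bar\rho=1-R_t\cos\beta,\qquad \bar\eta=R_t\sin\beta. \tag{3}$$

I have used $|V_{cb}|=0.0419$. Moving it from 0.039 to 0.043 changes $R_t$ by less than $10^{-4}$, so the inclusive–exclusive discrepancies play no role.

**Numerical values.** Put $x=\ln r$. Table 1 gives $r=0.8882$. The contributions to its error from the decay constants, the bag parameters, $t$ and the mass differences are

$$\sigma_x=(0.312\oplus0.297\oplus0.221\oplus0.188)\%=0.52\%.$$

With $\beta=22.71^\circ$, Eq. (3) gives $R_t=0.8963$.

To propagate the errors, differentiate Eq. (2) and the sine rule $R_t=\sin\gamma/\sin\alpha$:

$$dx=p\,d\ln R_t-q\,d\beta,\qquad p=\frac{(1+\kappa)(1+\kappa\bar\rho)}{|1+\kappa z|^2},\qquad q=\frac{\kappa(1+\kappa)\bar\eta}{|1+\kappa z|^2}, \tag{4}$$

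$$d\ln R_t=(\cot\gamma+\cot\alpha)\,d\gamma+\cot\alpha\,d\beta. \tag{5}$$

At the central point $p=1.042$, $q=0.018$ and $d\beta=0.712\,dS$, so that

$$\begin{aligned}
\bar\rho&=0.1732-0.794\,dx+0.236\,dS, &\qquad \gamma&=63.41^\circ+127^\circ\,dx+8.1^\circ\,dS,\\
\bar\eta&=0.3460+0.332\,dx+0.593\,dS, &\qquad \alpha&=93.88^\circ-127^\circ\,dx-48.9^\circ\,dS.
\end{aligned}\tag{6}$$

These expressions yield Table 2. They also give the effect of any later change in the inputs.

| Parameter | Year 2000 [1] | Recent reference value | This note |
|---|---|---|---|
| $\bar\rho$ | $0.224\pm0.038$ | $0.156^{+0.010}_{-0.005}$ [2] | $\mathbf{0.1732\pm0.0049}$ |
| $\bar\eta$ | $0.317\pm0.040$ | $0.356^{+0.006}_{-0.007}$ [2] | $0.3460\pm0.0070$ |
| $\gamma$ (degrees) | $54.8\pm6.2$ | $63.4\pm0.9$ [7] | $\mathbf{63.41\pm0.67}$ |
| $\alpha$ (degrees) | – | $91.7\pm1.3$ (UTfit, quoted in [4]) | $\mathbf{93.88\pm0.87}$ |
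| $\sin2\alpha$ | $-0.42\pm0.23$ | – | $-0.135\pm0.030$ |

*Table 2. Results. The correlation between $\bar\rho$ and $\bar\eta$ is $+0.33$. The errors of Ref. [2] follow a different, frequentist prescription.*

**The right triangle.** Since $\cot\alpha=(R_t-\cos\beta)/\sin\beta$, the angle $\alpha$ is obtuse exactly when $R_t<\cos\beta$. By Eq. (2) this is the condition

$$x<x_c(S)\equiv-\tfrac12\ln\left[1+(1+\kappa)^2\tan^2\beta\right]. \tag{7}$$

The data give $x=-0.1186$ and $x_c=-0.0885$. Along the curve $x=x_c(S)$ the smallest $\chi^2$ is 21.2, reached at $S\simeq0.745$. This corresponds to $4.6\sigma$, close to the $4.5\sigma$ read from Table 2. Equivalently, a right triangle would require $\xi=1.242\pm0.006$, against the calculated $1.205\pm0.005$.

**Direct measurements.** The latest LHCb combination, $\gamma=(63.2^{+2.3}_{-2.2})^\circ$ [23], agrees with Table 2. The HFLAV average $\alpha=(84.1^{+3.7}_{-3.0})^\circ$, quoted in [2], lies $2.6\sigma$ below my value.

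## 4. Stability tests (Largo, ma rigoroso)

Following Ref. [1], I vary (a) the inputs and (b) the statistical method.

**(a)** – Table 3 follows from Eq. (6).

| Variation | $dx$ (%) | $\sigma_x$ (%) | $\bar\rho$ | $\gamma$ (degrees) | $\alpha$ (degrees) | $(\alpha-90^\circ)/\sigma$ |
|---|---|---|---|---|---|---|
| Standard | 0 | 0.52 | 0.173(5) | 63.4(7) | 93.9(9) | 4.5 |
| Errors on $\xi$, $t$ and penguin doubled | 0 | 0.99 | 0.173(9) | 63.4(1.3) | 93.9(1.4) | 2.7 |
| Without the sum rule [14] | +0.32 | 0.58 | 0.171(5) | 63.8(7) | 93.5(9) | 3.8 |
| Without the ratio of Ref. [9] | −1.36 | 0.90 | 0.184(8) | 61.7(1.1) | 95.6(1.3) | 4.4 |
| $t$ from $K_{\ell3}$: $V_{us}=0.22330(53)$ [18] | +0.87 | 0.53 | 0.166(5) | 64.5(7) | 92.8(9) | 3.2 |
| Direct $\gamma$ and $\alpha$ added | – | – | 0.173(5) | 63.7(6) | 93.4(8) | 4.2 |
| $\xi=1.217(14)$, from the inputs of [3] | +0.98 | 1.15 | 0.165(10) | 64.7(1.5) | 92.6(1.6) | 1.7 |

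*Table 3. Dependence on the inputs.*

The last row checks the method. With the hadronic inputs of UTfit, I come close to their predictions $\gamma=(64.9\pm1.4)^\circ$ and $\alpha=(92.2\pm1.6)^\circ$ [3]. It also shows that the gain over that fit comes mainly from the bag ratios of Refs. [10,14].

**(b)** – The Bayesian and scanning methods gave similar regions in 2000, but their agreement cannot be assumed here. With independent flat priors, the standard deviation of $x$ is 0.39%. The flat errors, however, add up to 1.26%, while the Gaussian error is only 0.31%. If all the biases sit at the same end of their ranges, the Bayesian two-standard-deviation interval covers the true $x$ with probability $\Phi[(0.78-1.26)/0.31]\simeq6\%$, where $\Phi$ is the normal distribution function. I therefore construct intervals valid for both methods.

The last two columns of Table 1 give the Gaussian errors and flat half-widths

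$$s_x=0.0031,\qquad \Delta_x=0.0126,\qquad s_S=0.0104,\qquad \Delta_S=0.0086.$$

In the coordinates $(x/s_x,\,S/s_S)$ the statistical model is

$$Y=\mu+b+Z.$$

Here $Y$ is the measured point, $\mu$ is the true point and $Z$ is a standard normal vector. The theoretical bias $b$ lies in the box $B=[-D_1,D_1]\times[-D_2,D_2]$, with $D_1=\Delta_x/s_x$ and $D_2=\Delta_S/s_S$.

Let $K$ be the set of points within distance $c$ of $B$. For a parameter $G(\mu)$, define

$$I_c=\Big[\inf_{Y+K}G,\ \sup_{Y+K}G\Big].$$

This is a scan over the theoretical ranges, of the type used in Ref. [24].

**Theorem.** *Let $\Omega$ be convex. Suppose that on $\Omega$ the gradient of $G$ lies in a closed wedge $W$ of opening angle $\varphi<\pi$, whose unit vectors satisfy $|n_1|\ge\nu>0$. Extend $G$ outside $\Omega$ as in the proof. For $c\ge1$ put*

$$Q(c)=\Phi(-c)+\frac{\varphi}{2\pi}\,e^{-c^2/2}. \tag{8}$$

*(i) For every $\mu\in\Omega$ and every $b\in B$, the probability that $I_c$ misses $G(\mu)$ on a given side is at most $Q(c)$. The total probability of a miss is at most $Q(c)+Q(c+2\nu D_1)$.*

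*(ii) Give $\mu$ a flat prior and $b$ any independent prior on $B$. Then, for every $Y$, the same bounds hold for the posterior probabilities.*

The prior in (ii) may correlate the thirteen flat errors of Table 1 in any way.

For linear $G$, statement (i) is essentially the argument of Imbens and Manski [25]. An asymptotic agreement between all-prior and frequentist intervals is shown in Ref. [26]. The Gaussian integral behind Eq. (8) is classical [27]. What the theorem adds is an explicit bound for a non-linear parameter, valid in both senses without taking a limit.

*Proof.* Let $W^\circ=\{k:\ n\cdot k\le0\ \text{for all }n\in W\}$. Integrating the gradient along a segment gives

$$G(u+k)\le G(u)\qquad(k\in W^\circ), \tag{9}$$

whenever both points lie in $\Omega$. Extend $G$ to the plane by $G(u)=\sup\{G(v):v\in\Omega,\ v-u\in W^\circ\}$, with $\sup\emptyset=-\infty$. This leaves $G$ unchanged on $\Omega$. Since $W^\circ$ is closed under addition, Eq. (9) now holds everywhere.

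Suppose that $b+Z=a+k$ with $a\in K$ and $k\in W^\circ$. The set $K$ is symmetric, so $\mu+k=Y-a$ belongs to $Y+K$. By Eq. (9), the lower end of $I_c$ is then at most $G(\mu)$.

Thus $G(\mu)$ can lie below $I_c$ only if $b+Z$ is outside the closed convex set $K+W^\circ$. For a unit vector $n\in W$, the support function of this set is $c+h(n)$, where $h(n)=D_1|n_1|+D_2|n_2|$. For other unit vectors it is infinite. By separation, some unit vector $n\in W$ must satisfy

$$n\cdot Z>c+h(n)-n\cdot b. \tag{10}$$

Likewise, if $-(b+Z)=a+k$, then $\mu=(Y+a)+k$ and $G(\mu)\le G(Y+a)$. So $G(\mu)$ can lie above $I_c$ only if some unit vector $n\in W$ satisfies

$$-n\cdot Z>c+h(n)+n\cdot b. \tag{11}$$

The sign $\epsilon$ of $n_1$ is constant on $W$. Therefore

$$h(n)\mp n\cdot b\ \ge\ m_\pm\equiv\nu(D_1\mp\epsilon b_1)\ \ge0,\qquad m_++m_-=2\nu D_1.$$

Next consider the event that $n\cdot Z>c$ for some unit vector $n\in W$. The vector $Z$ points into $W$ with probability $\varphi/2\pi$. In that case the event is $|Z|>c$, which has probability $e^{-c^2/2}$. Otherwise the event requires $Z$ to lie in one of the two right-angled sectors adjacent to $W$, and each sector contributes $\Phi(-c)/2$. The event therefore has probability $Q(c)$.

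It follows that the events (10) and (11) have probabilities at most $Q(c+m_+)$ and $Q(c+m_-)$. The function $Q$ is decreasing and convex on $[1,\infty)$. Each term is thus at most $Q(c)$, and their sum is at most $Q(c)+Q(c+2\nu D_1)$. This proves (i).

For (ii), let $\pi$ be the prior of $b$. The posterior is proportional to $e^{-|Y-\mu-b|^2/2}\,d\mu\,\pi(db)$. Under it, $Z=Y-\mu-b$ is standard normal and independent of $b$. Conditions (10) and (11) involve only $b$ and $Z$. The bounds therefore hold for each $b$, and hence after averaging over $\pi$. ∎

**Checking the hypothesis.** Take $\Omega=\{0.85\le r\le0.93,\ 0.65\le S\le0.77\}$. For every $b$, its boundary is more than 4.7 standard deviations from the data. Restricting the flat prior to $\Omega$ thus changes the posterior bounds by a relative amount below $10^{-5}$.

On $\Omega$, Eqs. (3) and (4) give

$$0.858<R_t<0.938,\qquad 0.120<\bar\rho<0.224,\qquad 0.297<\bar\eta<0.400,$$

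$$1.03<p<1.05,\qquad 0.015<q<0.022,\qquad 2.20<J\equiv\frac{s_S}{2s_x\cos2\beta}<2.63.$$

By Eqs. (3) and (5), a level curve of each parameter obeys $d\ln R_t=g\,d\beta$, with $g$ listed in Table 4. By Eq. (4), the gradient is parallel to $(1,-\ell)$, where $\ell=(pg-q)J$. Its orientation is fixed, because each parameter is strictly monotonic in $R_t$ at fixed $\beta$. The angle $\varphi$ is therefore bounded by the range of $\arctan\ell$.

| $G$ | $g$ | Range of $g$ | Range of $\ell$ | Bound on $\varphi$ | Interval $I_2$ | $(r,S)$ at the two ends |
|---|---|---|---|---|---|---|
| $\bar\rho$ | $\tan\beta$ | [0.369, 0.471] | [0.78, 1.27] | 0.25 | **[0.154, 0.193]** | (0.9036, 0.690), (0.8734, 0.736) |
| $\bar\eta$ | $-\cot\beta$ | [−2.71, −2.12] | [−7.6, −4.8] | 0.08 | **[0.324, 0.369]** | (0.8762, 0.683), (0.9004, 0.741) |
| $\gamma$ | $\cot\alpha$ | [−0.24, 0.10] | [−0.73, 0.24] | 0.87 | **[60.8°, 65.9°]** | (0.8719, 0.698), (0.9050, 0.723) |
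| $\alpha$ | $-\cot\gamma$ | [−0.76, −0.30] | [−2.16, −0.71] | 0.53 | **[90.6°, 97.3°]** | (0.9031, 0.737), (0.8739, 0.687) |

*Table 4. Intervals with a guaranteed level of 95%. They are computed from the exact Eq. (3) and rounded outwards.*

All four rows have $\varphi<0.9$ and $\nu>0.13$, so $2\nu D_1>1.05$. For $c=2$, the probability of a miss is at most

$$Q(2)+Q(3.05)\le0.0422+0.0026<0.05.$$

Little room is left for shorter intervals. In the linear approximation (6), a prior concentrated at a corner of $B$ forces each end of any all-prior 95% interval out to at least $c=1.645$. This would shorten the intervals of Table 4 by at most about 10%.

**The right triangle again.** Move all thirteen flat errors simultaneously in the direction that favours $\alpha=90^\circ$. This gives $(x,S)=(-0.1060,\,0.7209)$. The nearest point of the curve $x=x_c(S)$ is close to $(-0.1000,\,0.7455)$, at a distance of 3.06 in units of $(s_x,s_S)$.

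The interval $I_{3.05}$ therefore lies entirely above $90^\circ$. With $\varphi=0.53$,

$$Q(3.05)=0.00114+0.00081<0.002. \tag{12}$$

Equation (12) bounds the $p$-value of the hypothesis $\alpha\le90^\circ$ for all theoretical parameters in their ranges. It also bounds the posterior probability of that hypothesis for every prior on those ranges. The ranges themselves remain an assumption: if all were doubled and still added linearly, the exclusion would disappear.

## 5. Conclusions (Finale)

The apex of the unitarity triangle follows in closed form from $B$ oscillations, $\sin2\beta$ and $|V_{us}/V_{ud}|$. The errors on $\bar\rho$ and $\alpha$ are about one third smaller than those of the recent global fits in Table 2. The gain on $\gamma$ over Ref. [7] is modest and comes mainly from removing the $|V_{ub}|$ ambiguity. The error on $\bar\eta$ is not improved.

With these inputs the triangle is obtuse. The significance is $4.5\sigma$ when errors are added in quadrature. The level is at least 99.8% for any values of the theoretical errors within their ranges, and for any prior on them.

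This conclusion rests on the two precise calculations of $B_{B_s}/B_{B_d}$, and it is in mild tension with the direct average of $\alpha$. A further lattice determination of the bag ratio at the 0.5% level would be the most useful check.

## References

[1] A. Stocchi, hep-ph/0012215; M. Ciuchini et al., hep-ph/0012308.

[2] CKMfitter (summer 2025) and HFLAV results, as quoted in J.-P. Wang et al., arXiv:2611.15273.

[3] M. Bona et al. (UTfit), arXiv:2212.03894.

[4] N. Arkani-Hamed, C. Figueiredo, L. J. Hall and C. A. Manzari, arXiv:2607.27315.

[5] H. Fritzsch and Z.-z. Xing, hep-ph/9502297; P. F. Harrison and W. G. Scott, arXiv:2501.18508; J.-M. Gérard and Z.-z. Xing, arXiv:2612.18385.

[6] A. J. Buras, P. Gambino, M. Gorbahn, S. Jäger and L. Silvestrini, hep-ph/0007085; M. Blanke and A. J. Buras, arXiv:1602.04020.

[7] D. King, M. Kirk, A. Lenz and T. Rauh, arXiv:1911.07856, using the averages of L. Di Luzio et al., arXiv:1909.11087.

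[8] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[9] A. Bazavov et al. (Fermilab Lattice and MILC), arXiv:1712.09262.

[10] P. A. Boyle et al. (RBC/UKQCD), arXiv:1812.08791.

[11] M. Cai et al. (CLQCD), arXiv:2603.01846.

[12] H. Na et al. (HPQCD), arXiv:1202.4914.

[13] A. Bussone et al. (ETM), arXiv:1603.04306.

[14] D. King, A. Lenz and T. Rauh, arXiv:1904.00940.

[15] N. Carrasco et al. (ETM), arXiv:1308.1851.

[16] R. J. Dowdall et al. (HPQCD), arXiv:1907.01025.

[17] A. Bazavov et al. (Fermilab Lattice and MILC), arXiv:1602.03560.

[18] V. Cirigliano, A. Crivellin, M. Hoferichter and M. Moulson, Phys. Lett. B 838 (2023) 137748.

[19] BaBar, arXiv:0902.1708; Belle, arXiv:1201.4643; LHCb, arXiv:2309.09728; Belle II, arXiv:2612.04684.

[20] CMS, arXiv:2612.15107.

[21] P. Frings, U. Nierste and M. Wiebusch, arXiv:1503.00859.

[22] BaBar and Belle, arXiv:1804.06152.

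[23] LHCb, arXiv:2611.26449.

[24] A. Höcker, H. Lacker, S. Laplace and F. Le Diberder, hep-ph/0104062; see also J. Charles et al., arXiv:1611.04768.

[25] G. W. Imbens and C. F. Manski, Econometrica 72 (2004) 1845.

[26] R. Giacomini and T. Kitagawa, Econometrica 89 (2021) 1519.

[27] H. Hotelling, Amer. J. Math. 61 (1939) 440; A. Kudô, Biometrika 50 (1963) 403.
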